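\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\vd}{\vec{\delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Interleaving Distance of Interval Modules in Near-linear Time and the Complexity of Multi-parameter Bottleneck Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bottleneck distance between multi-parameter persistence modules is assembled from the interleaving distances between their indecomposable summands. For two $n$-parameter interval modules with $t$ vertices, Dey and Xin compute the interleaving distance in $O(t\log t)$ time if $n=2$ and in $O(t^2\log t)$ time if $n>2$. We show that this distance is the value of a widest path in an explicit graph, and we compute it in $O(t\log^{n-2}t)$ time for every fixed $n\geq 2$. The bottleneck distance of modules with $m$ interval summands then takes $(mt)^{1+o(1)}$ time. For $n\geq3$, a smaller exponent would give an exponential speed-up for satisfiability of arbitrary Boolean formulas. We also find the pointwise dimension at which the problem becomes hard. It is solvable in polynomial time whenever the summands have pointwise dimension at most one, and it is NP-hard for two indecomposable $2$-parameter modules of pointwise dimension two.
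\end{abstract}

\section{Introduction}

Comparing persistence modules is a basic step in topological data analysis. With one parameter, the interleaving distance $d_I$ equals the bottleneck distance $d_B$~\cite{Lesnick}, and the latter is found by bipartite matching~\cite{EH}. With $n\geq2$ parameters the two distances differ. One still defines $d_B$ by matching indecomposable summands, and $d_I\leq d_B$ holds~\cite{BL}. Converse inequalities hold up to a factor for some classes, such as sums of rectangles~\cite{Bjerkevik}. Bjerkevik, Botnan and Kerber~\cite{BBK} proved that computing $d_I$ is NP-hard, both for interval decomposable modules and for indecomposable ones. The second result makes $d_B$ NP-hard in general. The modules in their reduction have unbounded pointwise dimension.

The main positive result is due to Dey and Xin~\cite{DX}. Over $\Z/2\Z$, they compute $d_I$ between two interval modules with $t$ vertices in $O(t\log t)$ time for $n=2$ and in $O(t^2\log t)$ time for $n>2$. Their algorithm is a binary search that intersects the shifted intervals at every probe. For modules with $m$ summands and $t$ vertices in total, summing over the pairs of summands gives $d_B$ in $O(m^{5/2}\log m+mt\log t)$ time for $n=2$ and in $O(m^{5/2}\log m+mt^2\log t)$ time for $n>2$. Later work gave a closed formula for two rectangles~\cite{BLP}, extended the description of morphisms between interval modules to other posets~\cite{ANSZ}, and showed how to find an interval decomposition in cubic time~\cite{DJK}. To our knowledge, the bounds of~\cite{DX} on the pairwise distances have not been improved.

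We give a formula for $d_I$ between any two interval modules, over any field and for any $n$ (Theorem~\ref{thm:formula}). It involves only the extreme corners of the intervals, so no intersections and no search over shifts are needed. We evaluate it in $O(t\log^{n-2}t)$ time (Theorem~\ref{thm:dI}). This is linear, hence optimal, for $n=2$, and it replaces a quadratic bound by a near-linear one for every $n>2$. With known flow algorithms, $d_B$ follows in $O(mt\log^{n-2}t)+m^{2+o(1)}$ time (Theorem~\ref{thm:dB}).

Dey and Xin also asked for an extension to larger classes of modules. We settle this question in terms of the pointwise dimension of the summands. Dimension one is always tractable (Theorem~\ref{thm:thin}), and for $n\geq3$ this covers more than interval modules. Dimension two is NP-hard over every finite field, already for $n=2$ (Theorem~\ref{thm:np}). Finally, we do not prove that $mt$ time is necessary for $d_B$, but we give reductions that explain what beating it would require (Theorem~\ref{thm:barrier}).

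\section{Persistence modules}\label{sec:modules}

Let $\kk$ be a field, let $n\geq2$, and let $\bar\R=\R\cup\{\pm\infty\}$. A \emph{module} is a functor $M$ from the poset $\bar\R^n$ to finite dimensional $\kk$-vector spaces. We write $M_x$ for its spaces and $\rho_{x\to y}$ for its maps. Its \emph{pointwise dimension} is $\max_x\dim M_x$. Put $\one=(1,\dots,1)$ and $\vd=\delta\one$, and let $M_{\to\delta}$ be the module $x\mapsto M_{x+\vd}$. Operations on coordinates and field elements have unit cost.

\begin{definition}[Interleaving distance]
For $\delta\geq0$, a $\delta$-interleaving consists of morphisms $\phi:M\to N_{\to\delta}$ and $\psi:N\to M_{\to\delta}$ with $\psi_{x+\vd}\,\phi_x=\rho^M_{x\to x+2\vd}$ and $\phi_{x+\vd}\,\psi_x=\rho^N_{x\to x+2\vd}$ for all $x$. The infimum of the $\delta$ for which one exists is $d_I(M,N)$.
\end{definition}

\begin{definition}[Bottleneck distance]
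Let $M=\bigoplus M_i$ and $N=\bigoplus N_j$ be finite sums of indecomposables. In a partial matching of the summands, a matched pair costs $d_I(M_i,N_j)$ and an unmatched summand costs its interleaving distance to the zero module. The minimum, over all partial matchings, of the largest cost is $d_B(M,N)$.
\end{definition}

If $M$ and $N$ are indecomposable, then $d_B(M,N)=d_I(M,N)$, because $d_I(M,N)\leq\max\{d_I(M,0),d_I(N,0)\}$. As in~\cite{DX}, the summands are given as input.

\subsection{Corner presentations}

We encode modules by a version of Miller's flange presentations~\cite{Miller}.

\begin{definition}[Corner presentation]
A corner presentation $(A,B,\Lambda)$ consists of a finite family $A$ of \emph{lower corners} in $(\R\cup\{-\infty\})^n$, a finite family $B$ of \emph{upper corners} in $(\R\cup\{\infty\})^n$, and a matrix $\Lambda\in\kk^{A\times B}$ with $\Lambda(a,b)=0$ unless $a\leq b$. It presents the module $M$ in which $M_x$ is the row space of the submatrix with rows $a\leq x$ and columns $b\geq x$. The maps $\rho_{x\to y}$ delete coordinates.
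\end{definition}

Let $g_a\in M_a$ be row $a$, and let $f_b\in M_b^*$ be coordinate $b$. For $x\leq y$, $u\in M_x$ and $v\in M_y^*$, write $\pr uv=v(\rho_{x\to y}u)$. Thus $\pr{g_a}{f_b}=\Lambda(a,b)$ for $a\leq b$. The images of the $g_a$ with $a\leq x$ span $M_x$, and an element $u\in M_x$ is determined by the values $\pr u{f_b}$ with $b\geq x$.

If $\Lambda(a,b)=1$ whenever $a\leq b$, then $M$ is $\kk$, with identity maps, on
\[
I=\{x\mid a\leq x\leq b\text{ for some }a\in A,\ b\in B\},
\]
and zero elsewhere. It is an \emph{interval module} when $I$ is connected. In this case only $A$ and $B$ are stored. Every discretely presented interval of~\cite{DX} has this form, with any sets $A$ and $B$ of its vertices that include the minimal and the maximal ones respectively. So a bound in terms of corners is also a bound in terms of vertices. For $n=2$ we assume that $A$ and $B$ are listed in order along the two boundary staircases, that is, sorted by $x_2-x_1$. Otherwise one initial sort is needed.

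A module is \emph{thin} if its pointwise dimension is at most one. Thin indecomposables are interval modules for $n=2$, but not for $n\geq3$~\cite{ABENY}. For an example, take the three unit vectors of $\R^3$ as $A$ and their pairwise sums as $B$. Put $\Lambda=1$ on five of the six comparable pairs and $\Lambda\neq1$ on the sixth.

Our supports are closed, as in~\cite{DX}. Appendix~\ref{app:A} explains how to treat the half-open supports of finitely presented modules.

\section{Criterion for interleaving}\label{sec:criterion}

To compute $d_B$ we need the distances between pairs of summands, so we first study a single pair. Throughout this section, $M$ and $N$ have corner presentations $(A,B,\Lambda)$ and $(A',B',\Lambda')$. Lesnick~\cite{Lesnick} expressed interleavings by quadratic equations using generators and relations. Using corners instead gives a system in which every equation has only two unknown vectors.

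\begin{proposition}\label{prop:hom}
The assignment $u_a=\phi_a(g_a)$, $v_{b'}=f_{b'}\circ\phi_{b'}$ is a bijection from the morphisms $\phi:M\to N$ to the families $u_a\in N_a$ $(a\in A)$, $v_{b'}\in M_{b'}^*$ $(b'\in B')$ that satisfy $\pr{u_a}{f_{b'}}=\pr{g_a}{v_{b'}}$ whenever $a\leq b'$.
\end{proposition}

\begin{proof}
The equations follow from naturality, and the $u_a$ determine $\phi$. Conversely, take such a family. For $z=\sum_{a\leq x}c_a\rho_{a\to x}g_a\in M_x$, put $\phi_x(z)=\sum_{a\leq x}c_a\rho_{a\to x}u_a$. For every $b'\geq x$ the equations give $\pr{\phi_x(z)}{f_{b'}}=\pr z{v_{b'}}$. Hence $\phi_x(z)$ does not depend on the choice of the coefficients $c_a$. The maps $\phi_x$ are linear and natural, and they give back the family.
\end{proof}

\begin{theorem}\label{thm:system}
$M$ and $N$ are $\delta$-interleaved if and only if there are
\[
u_a\in N_{a+\vd},\qquad v_b\in N^*_{b-\vd},\qquad u_{a'}\in M_{a'+\vd},\qquad v_{b'}\in M^*_{b'-\vd},
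\]
one for each corner, such that
\begin{align}
\pr{u_a}{f_{b'}}&=\pr{g_a}{v_{b'}}\ \text{ if }a+\vd\leq b', &
\pr{u_{a'}}{f_b}&=\pr{g_{a'}}{v_b}\ \text{ if }a'+\vd\leq b,\label{eq:lin}\\
\pr{u_a}{v_b}&=\Lambda(a,b)\ \text{ if }a+2\vd\leq b, &
\pr{u_{a'}}{v_{b'}}&=\Lambda'(a',b')\ \text{ if }a'+2\vd\leq b'.\label{eq:quad}
\end{align}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:hom}, the solutions of~\eqref{eq:lin} are the pairs of morphisms $\phi:M\to N_{\to\delta}$ and $\psi:N\to M_{\to\delta}$. A morphism $\chi:M\to M_{\to2\delta}$ is determined by the values $\pr{\chi(g_a)}{f_b}$ with $a+2\vd\leq b$. These values are $\pr{u_a}{v_b}$ for $\psi\phi$ and $\Lambda(a,b)$ for the internal map. So the first half of~\eqref{eq:quad} says that these two morphisms agree. The second half is symmetric.
\end{proof}

Define $w(x,y)=\sup\{\delta\in\R\mid x+\vd\leq y\}$, so that $x+\vd\leq y$ if and only if $\delta\leq w(x,y)$. For finite points, $w(x,y)=\min_i(y_i-x_i)$. The spaces and pairings in Theorem~\ref{thm:system} are read off from submatrices of $\Lambda$ and $\Lambda'$, which gives the following.

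\begin{fact}\label{fact:critical}
The system depends on $\delta$ only through the truth values of
\begin{itemize}
\item $x+\vd\leq y$ and $x+2\vd\leq y$, for a lower corner $x$ and an upper corner $y$;
\item $x\leq y+\vd$, for two lower corners or two upper corners.
\end{itemize}
In particular, it can change only at the \emph{critical values} $\pm w(x,y)$ and $w(x,y)/2$.
\end{fact}

For interval modules the system becomes a connectivity problem.

\begin{definition}[Corner graphs]
Let $M$ and $N$ be interval modules. Let $G$ and $G'$ be the complete bipartite graphs on $A\sqcup B'$ and on $A'\sqcup B$. The edge between a lower corner $x$ and an upper corner $y$ has weight $w(x,y)$. For the corners of $M$, put
\begin{align*}
\ell(a)&=\tfrac12\max_{b\in B}w(a,b), & h(a)&=-\max_{a'\in A'}w(a',a),\\
\ell(b)&=\tfrac12\max_{a\in A}w(a,b), & h(b)&=-\max_{b'\in B'}w(b,b').
\end{align*}
Define $\ell$ and $h$ on the corners of $N$ by exchanging the two modules. The \emph{width} of a path $x_0,\dots,x_r$ with $r\geq0$ is the minimum of $\ell(x_0)$, the weights of its edges, and $h(x_r)$.
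\end{definition}

\begin{theorem}\label{thm:formula}
For interval modules $M$ and $N$, let $W$ be the largest width of a path in $G$ or $G'$. Then $d_I(M,N)=\max\{0,W\}$.
\end{theorem}

\begin{proof}
Fix $\delta\geq0$ and keep only the edges of weight at least $\delta$. Call a corner $x$ \emph{long} if $\ell(x)\geq\delta$ and \emph{exposed} if $h(x)>\delta$. Thus $a$ is exposed when no $a'$ satisfies $a'\leq a+\vd$, and $b$ is exposed when no $b'$ satisfies $b-\vd\leq b'$. We claim that $M$ and $N$ are $\delta$-interleaved if and only if no component of $G$ or $G'$ contains both a long and an exposed corner. Such a component exists for $\delta<W$ and does not exist for $\delta>W$, so the claim proves the theorem.

Identify every nonzero space of $M$ and $N$, and its dual, with $\kk$. Theorem~\ref{thm:system} then asks for a scalar $\xi_x$ at each corner such that:
\begin{enumerate}
\item[(a)] $\xi_x=0$ unless the shifted corner lies in the interval of the other module, where lower corners are shifted by $\vd$ and upper corners by $-\vd$;
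\item[(b)] $\xi$ is constant on each component;
\item[(c)] $\xi_a\xi_b=1$ if $a+2\vd\leq b$, and $\xi_{a'}\xi_{b'}=1$ if $a'+2\vd\leq b'$.
\end{enumerate}

$\Longrightarrow$ direction: Exposed corners have $\xi=0$ by (a), and long corners have $\xi\neq0$ by (c). By (b) they lie in different components.

$\Longleftarrow$ direction: Put $\xi=1$ on the components that contain a long corner and $\xi=0$ elsewhere. Then (b) and (c) hold. To check (a), let $a\in A$ have $\xi_a=1$. It is not exposed, so $a'\leq a+\vd$ for some $a'$. It remains to find $b'\geq a+\vd$, that is, a neighbor of $a$. If $a$ had no neighbor, it would itself be long, so $a+2\vd\leq b$ for some $b$. Then $b$ is long and therefore not exposed. This gives $a+\vd\leq b-\vd\leq b'$ for some $b'$, a contradiction. The other three kinds of corners are treated in the same way, by exchanging the modules or reversing the order.
\end{proof}

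The claim in this proof is a finite counterpart of the criterion of Dey and Xin, which asks that every intersection component be valid or trivializable. What makes it faster to use is that edges, long corners and exposed corners all disappear monotonically as $\delta$ grows.

\section{Algorithms to compute $d_I$ and $d_B$}\label{sec:alg}

The graphs $G$ and $G'$ have quadratically many edges. We replace them by sparse subgraphs with the same widest paths. For interval modules we may assume that all coordinates are finite (Appendix~\ref{app:A}).

\begin{definition}[Sparsifier]
Let $X$ and $Y$ be finite families of points in $\R^n$, regarded as disjoint. A set of edges $E\subseteq X\times Y$ \emph{serves} a pair $(x,y)\in X\times Y$ if it contains a path from $x$ to $y$ all of whose edges have weight at least $w(x,y)$. It is a \emph{sparsifier} of $(X,Y)$ if it serves every pair.
\end{definition}

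A sparsifier contains a heaviest edge at every vertex, as one sees from the first or last edge of a serving path.

\medskip
\noindent\textbf{Algorithm} {\sc Widest-Path} (input: $A,B,A',B'$; output: $d_I(M,N)$)
\begin{enumerate}
\item Compute sparsifiers of $(A,B')$, $(A',B)$, $(A,B)$, $(A',B')$, $(A,A')$, $(A',A)$, $(B,B')$ and $(B',B)$. Let $S$ be their total size.
\item Read off $\ell$ and $h$ from the last six. \hfill /* $O(S)$ time */
\item Take the union of the first two. Add vertices $\sigma$ and $\tau$, and join each corner $x$ to $\sigma$ with weight $\ell(x)$ and to $\tau$ with weight $h(x)$. \hfill /* $O(S)$ time */
\item Find the largest $W$ such that edges of weight at least $W$ connect $\sigma$ to $\tau$. Output $\max\{0,W\}$. \hfill /* $O(S)$ time */
\end{enumerate}

Replacing an edge by a serving path does not decrease the width, so the output is correct by Theorem~\ref{thm:formula}. Step 4 is the undirected widest path problem, which takes linear time~\cite{Camerini,Punnen}: test whether the heavier half of the edges connects $\sigma$ to $\tau$, delete the lighter half if it does, contract the heavier half if it does not, and repeat. It remains to carry out Step 1.

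\subsection{2-parameter interval modules}

\begin{proposition}\label{prop:sweep}
Fix a coordinate $i$. Suppose that $X\sqcup Y$ is given as a list in which $w(x,y)=y_i-x_i$ whenever $x\in X$ precedes $y\in Y$. In linear time we can compute $O(|X|+|Y|)$ edges that serve all pairs in which $x$ precedes $y$.
\end{proposition}

\begin{proof}
Consider a gap $g$ between consecutive entries of the list. Let $x^g$ be the point of $X$ before $g$ with the smallest $i$-th coordinate, and let $y^g$ be the point of $Y$ after $g$ with the largest. Break ties by position. Two scans find all these points. Output the following edges whenever their ends exist:
\begin{itemize}
\item $(x^g,y^g)$ for every gap $g$;
\item $(x,y^g)$ for every $x\in X$, where $g$ is the gap just after $x$;
\item $(x^g,y)$ for every $y\in Y$, where $g$ is the gap just before $y$.
\end{itemize}
Let $x$ precede $y$, and let $g_1,\dots,g_r$ be the gaps between them. Each of these gaps has $x^g_i\leq x_i$ and $y^g_i\geq y_i$. Hence the edges
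\[
(x,y^{g_1}),\ (x^{g_1},y^{g_1}),\ \dots,\ (x^{g_r},y^{g_r}),\ (x^{g_r},y)
\]
all have weight at least $y_i-x_i=w(x,y)$. Only one entry separates two consecutive gaps, so they have the same $x^g$ or the same $y^g$. Consecutive edges above therefore share a vertex, and they connect $x$ to $y$.
\end{proof}

For $n=2$, we have $w(x,y)=y_1-x_1$ if $x_2-x_1\leq y_2-y_1$, and $w(x,y)=y_2-x_2$ otherwise. Merge $X$ and $Y$ by the key $x_2-x_1$. Applying Proposition~\ref{prop:sweep} to this list with $i=1$, and to its reverse with $i=2$, gives a sparsifier in linear time.

\subsection{$n$-parameter interval modules}

For larger $n$ we combine the sweep with multidimensional divide and conquer~\cite{Bentley}. Splitting a maximum-norm problem into dominance problems in this way is standard; see~\cite{GBT}.

\begin{proposition}\label{prop:sparse}
For fixed $n\geq3$ and $t=|X|+|Y|$, a sparsifier of $(X,Y)$ can be computed in $O(t\log^{n-2}t)$ time.
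\end{proposition}

\begin{proof}
We treat each coordinate $i$ separately. The equality $w(x,y)=y_i-x_i$ holds exactly when $x_j-x_i\leq y_j-y_i$ for all $j\neq i$. Sort $X\sqcup Y$ by each of these $n-1$ keys, placing $X$ before $Y$ in ties, and number the orders $1,\dots,n-1$. We must serve the pairs in which $x$ precedes $y$ in all of them.

A call at level $r$ receives subfamilies $X_0$ and $Y_0$ such that all of $X_0$ precedes all of $Y_0$ in the orders $r+1,\dots,n-1$. It serves the pairs in which $x$ also precedes $y$ in the orders $1,\dots,r$. At level $1$ this is Proposition~\ref{prop:sweep}. At level $r>1$, split $X_0\sqcup Y_0$ into halves according to order $r$. Make a level $r$ call on each half. Make a level $r-1$ call on the points of $X_0$ in the first half and the points of $Y_0$ in the second. Every required pair is passed to one of these three calls.

The sorted lists are inherited in linear time. So the running times satisfy $T_1(t)=O(t)$ and $T_r(t)\leq2T_r(t/2)+T_{r-1}(t)+O(t)$, which gives $T_r(t)=O(t\log^{r-1}t)$. We start at level $n-1$.
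\end{proof}

\begin{theorem}\label{thm:dI}
For fixed $n\geq2$, the interleaving distance between two interval modules with $t$ corners in total can be computed in $O(t\log^{n-2}t)$ time. If $n$ is part of the input, it can be computed in $O(nt^2)$ time.
\end{theorem}

\begin{proof}
Run {\sc Widest-Path} with the sparsifiers constructed above. For the second bound, use the complete bipartite graphs as sparsifiers.
\end{proof}

\begin{theorem}\label{thm:dB}
Fix $n\geq2$. The bottleneck distance between two interval decomposable modules with $m$ summands and $t$ corners in total can be computed deterministically in $O(mt\log^{n-2}t)+m^{2+o(1)}$ time.
\end{theorem}

\begin{proof}
Let $M_i$ and $N_j$ have $t_i$ and $t'_j$ corners. Since $\sum_{i,j}(t_i+t'_j)\leq mt$, all distances $d_I(M_i,N_j)$ take $O(mt\log^{n-2}t)$ time. The distance of a summand to zero is $\max\{0,\max_a\ell(a)\}$.

Now use the usual matching graph~\cite{EH}. Give every summand a dummy on the opposite side, joined to it at the cost of leaving it unmatched, and join opposite dummies at cost zero. Then $d_B$ is the least threshold at which this graph has a perfect matching. A binary search over the $O(m^2)$ costs needs $O(\log m)$ maximum flow computations. Maximum flow with $E$ edges and polynomially bounded integer capacities takes deterministic $E^{1+o(1)}$ time~\cite{flow}.
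\end{proof}

For summands of constant complexity, such as rectangles, one can avoid looking at all pairs. The next proposition is proved in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:small}
If $n$ is fixed and every interval summand has $O(1)$ corners, then $d_B$ can be computed in $m^{1+o(1)}$ time.
\end{proposition}

\subsection{Thin modules}

\begin{theorem}\label{thm:thin}
Let two modules be given by corner presentations of their indecomposable summands, with $t$ corners in total. If all summands are thin, then $d_B$ can be computed in $O(nt^2+t^3\log t)$ time, for any $n$ and any field. The same bound holds for $d_I$ between any two thin modules.
\end{theorem}

\begin{proof}
Compute $w$ for all pairs of corners in $O(nt^2)$ time. Let $M$ and $N$ be thin, with $t_1$ and $t_2$ corners, and fix $\delta$. We show how to solve the system of Theorem~\ref{thm:system} in $O(t_1t_2(t_1+t_2))$ time.

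The space $N_x$ is nonzero exactly when some $a'\leq x\leq b'$ have $\Lambda'(a',b')\neq0$. In that case the image of $g_{a'}$ is a basis of $N_x$, and $\pr{\cdot}{f_{b'}}$ is a basis of $N_x^*$. Find such a pair for every shifted corner $x$ of $M$ by scanning $\Lambda'$, and do the same with the modules exchanged. Every unknown is now a scalar, forced to vanish if its space is zero. Every coefficient is an entry of $\Lambda$ or $\Lambda'$. Each equation is therefore always true, always false, or of one of the forms
\[
\xi=0,\qquad \xi\xi'=0,\qquad \xi=\gamma\xi',\qquad \xi\xi'=\gamma\qquad(\gamma\neq0).
\]
Reject if an equation is always false. Otherwise form a graph on the unknowns whose edges are the equations of the last two forms. Call a component \emph{active} if it contains an equation $\xi\xi'=\gamma$. In any solution the unknowns of active components are nonzero, and setting all other unknowns to zero gives a solution again. So we reject if an equation of the first two forms involves only active unknowns. If none does, it remains to solve the active components in $\kk\setminus\{0\}$.

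The unknowns indexed by $A\sqcup B'$ describe $\phi$, and the others describe $\psi$. Linear equations join unknowns of the same morphism, and quadratic equations join unknowns of different morphisms. After replacing each active unknown of $\psi$ by its inverse, all remaining equations have the form $\xi=\gamma\xi'$. We may thus set one unknown in each component to $1$, propagate along a spanning tree, and check the other edges.

Being $\delta$-interleaved is monotone in $\delta$. By Fact~\ref{fact:critical}, a binary search over the open intervals between consecutive critical values finds $d_I(M,N)$ with $O(\log t)$ such tests. Summed over all pairs of summands, the time is $O(t^3\log t)$. The distance of a summand to zero is the largest $w(a,b)/2$ with $\Lambda(a,b)\neq0$. The matching step is as in Theorem~\ref{thm:dB}.
\end{proof}

\section{Lower bounds on the complexity}\label{sec:lower}

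\subsection{Pointwise dimension two}

We now show that Theorem~\ref{thm:thin} does not extend to the next dimension unless $\mathrm{P}=\mathrm{NP}$. The idea is to draw an arbitrary graph in the plane with narrow strips, so that the dimension rises only where two strips cross.

\begin{theorem}\label{thm:np}
Fix a finite field $\kk$ and $n\geq2$. Given $\delta$ and corner presentations of two indecomposable modules $M$ and $N$ of pointwise dimension at most two, it is NP-hard to decide whether $d_I(M,N)\leq\delta$, or equivalently whether $d_B(M,N)\leq\delta$.
\end{theorem}

\begin{proof}
It suffices to treat $n=2$. For larger $n$, append coordinates $0$ to the lower corners and $\infty$ to the upper corners. This changes neither the pointwise dimensions nor the systems of Proposition~\ref{prop:hom} and Theorem~\ref{thm:system}.

\medskip\noindent\emph{Step 1: a hard problem on graphs.}
Consider a connected graph on the vertices $1,\dots,L$ of the following shape. The first vertices are \emph{variables}, and the rest form blocks of four consecutive vertices $z-2,z-1,z,z+1$. The \emph{center} $z$ is adjacent to exactly the other three vertices of its block. Each of these three has at most one further neighbor, which is a variable. There are no other edges.

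Put $V_z=\kk^2$ for centers and $V_i=\kk$ for all other vertices. For an edge $e$ with end $i$, let $\lambda_{e,i}\in V_i^*$ be the identity if $i$ is not a center. At a center $z$, use the functionals $\xi_1$, $\xi_2$ and $\xi_1-\xi_2$ on the edges to $z-2$, $z-1$ and $z+1$. A \emph{section} is a family $u_i\in V_i$ with $\lambda_{e,i}(u_i)=\lambda_{e,j}(u_j)$ for every edge $e=\{i,j\}$. Some vertices are \emph{tested}, and we ask for a section that is nonzero at every tested vertex. This is NP-hard by one of two reductions from problems in~\cite{GJ}.
\begin{itemize}
\item For $|\kk|\geq3$, reduce from $|\kk|$-coloring of a connected graph, whose vertices become the variables. For each edge $xy$, make a block, join $z-2$ to $x$ and $z-1$ to $y$, and test $z+1$. The test says $u_x\neq u_y$.
\item For $|\kk|=2$, reduce from one-in-three satisfiability without negations. For each clause, make a block, join $z-2$, $z-1$ and $z+1$ to its three variables, and test $z$. The test says that exactly one of the three values is $0$, which we read as true. To ensure connectivity, first add a new variable $y$ and, for each old variable $x$, a clause $(x,x',y)$ with $x'$ new. This preserves satisfiability.
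\end{itemize}

\noindent\emph{Step 2: the modules.}
For vertices $i$, edges $e=\{i,j\}$ with $i<j$, and tested vertices $i$ respectively, define
\[
s_i=(3Li,-3Li),\qquad s_e=(3Lj,-3Li)+\bigl(L-(j-i)+\tfrac12\bigr)\one,\qquad s_i^+=s_i+\bigl(2L+\tfrac12\bigr)\one .
\]
The module $M$ has lower corners $s_i$ and upper corners $s_e$ and $s_i^+$. Its matrix has entry $1$ at the pairs $(s_i,s_e)$ with $i\in e$ and at the pairs $(s_i,s_i^+)$, and $0$ elsewhere. The module $K$ has a lower corner at $s_i$ for each standard basis vector of $V_i$, and upper corners $s_e$. Its entries are the values of $\lambda_{e,i}$ for $i\in e$, and $0$ elsewhere. Put $\delta=L$ and $N=K_{\to-\delta}$.

Call the rectangles $[s_i,s_e]$ with $i\in e$ \emph{strips}, and the rectangles $[s_i,s_i^+]$ \emph{squares}. A matrix entry contributes to the space at $x$ only if its strip or square contains $x$. Divide the plane into the cells $(3Lj,-3Li)+[0,3L)^2$, and say that this cell is in row $i$ and column $j$. For $e=\{i,j\}$ with $i<j$, the strip from $s_i$ runs along row $i$ to column $j$, and the strip from $s_j$ runs along column $j$ to row $i$. Both have thickness $L-(j-i)+\frac12$, which lies strictly between $1$ and $L$. The square of $i$ lies in cell $(i,i)$. We obtain two properties.
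\begin{enumerate}
\item[(P1)] Every strip or square that meets cell $(i,j)$ starts at $s_i$ or $s_j$.
\item[(P2)] A corner lies only in the strips and squares of which it is an end.
\end{enumerate}
For $s_i$, property (P2) follows from (P1). For $s_i^+$, it holds because strips are too narrow. For $s_e$, it holds because a strip that continues past the cell of $s_e$ is longer than the strips of $e$, and hence narrower.

\medskip\noindent\emph{Step 3: pointwise dimension.}
By (P1), at most two rows of the matrix contribute to any $M_x$. The same holds for $K_x$, unless $x$ lies in a strip from a center $z$ and outside cell $(z,z)$. In that case $x$ is in one of three cells.
\begin{itemize}
\item In cell $(z-2,z)$, only the edge $\{z-2,z\}$ contributes.
\item In cell $(z-1,z)$, only the edges $\{z-2,z\}$ and $\{z-1,z\}$ contribute.
\item In cell $(z,z+1)$, only the at most two edges at $z+1$ contribute.
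\end{itemize}
So at most two columns contribute, and $\dim K_x\leq2$.

\medskip\noindent\emph{Step 4: morphisms.}
By (P2), $K_{s_i}=V_i$ and $K_{s_e}=\kk$. If $s_i\leq s_e$, the map between these spaces is $\lambda_{e,i}$ for $i\in e$ and zero otherwise. Similarly, $M$ is $\kk$ at each of its corners, and the maps from lower to upper corners are its matrix entries. Proposition~\ref{prop:hom} now identifies the morphisms $M\to K$ with the sections.

It also shows that an endomorphism of $M$ is a family of scalars that agree along edges. An endomorphism of $K$ consists of maps $\theta_i:V_i\to V_i$ and scalars $c_e$ with $\lambda_{e,i}\theta_i=c_e\lambda_{e,i}$. At a center, the dual of $\theta_z$ has three pairwise independent eigenvectors, so $\theta_z$ is a scalar. Since the graph is connected, both endomorphism rings equal $\kk$. Hence $M$ and $N$ are indecomposable.

\medskip\noindent\emph{Step 5: interleavings.}
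Suppose $d_I(M,N)\leq\delta$. Lower corners have integer coordinates and upper corners have coordinates in $\Z+\frac12$. By Fact~\ref{fact:critical}, the systems for $\delta$ and $\delta+\frac14$ are the same, so there is a $\delta$-interleaving $(\phi,\psi)$. For tested $i$, the map $\rho^M_{s_i\to s_i+2\vd}$ is nonzero and factors through $\phi_{s_i}$. So the section given by $\phi:M\to K$ is nonzero at $i$.

Conversely, let $\phi:M\to K$ come from a section with $u_i\neq0$ for all tested $i$. Choose $\mu_i\in V_i^*$ with $\mu_i(u_i)=1$, and put $Q_i=[s_i,s_i+\frac12\one]$. On $Q_i$ the module $K$ is constantly $V_i$, and no other point of its support lies below a point of $Q_i$. On $Q_i+2\vd$, which meets no strip, $M$ is constantly $\kk$ and $K$ is zero. All maps of $M$ that leave $Q_i+2\vd$ vanish. Therefore, putting $\psi=\mu_i$ on $Q_i$ for tested $i$, and $\psi=0$ elsewhere, defines a morphism $\psi:K\to M_{\to2\delta}$.

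A strip never contains both $x$ and $x+2\vd$, and the square of $i$ contains both exactly when $x\in Q_i$. So $\rho^M_{x\to x+2\vd}$ is the identity on these $Q_i$ and zero elsewhere, which agrees with $\psi\phi$. Also $\rho^K_{x\to x+2\vd}=0$ everywhere, and $\phi\psi=0$ because $K$ vanishes on each $Q_i+2\vd$. Thus $M$ and $N$ are $\delta$-interleaved.
\end{proof}

\subsection{The product $mt$}

We next relate the bound of Theorem~\ref{thm:dB} to two exhaustive search problems. The first is satisfiability of arbitrary formulas over AND, OR and NOT. The second is $\forall\forall\exists$-OV~\cite{BC}: given $U,V,Z\subseteq\{0,1\}^s$, decide whether for all $u\in U$ and $v\in V$ some $z\in Z$ has $\sum_l u_lv_lz_l=0$. The proof of the following theorem is in Appendix~\ref{app:B}.

\begin{theorem}\label{thm:barrier}
Each of the following reduces to one computation of $d_B$ between $n$-parameter interval decomposable modules, in time linear in the stated bound on $t$.
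\begin{enumerate}
\item[(i)] For $n\geq3$ and any fixed $0<\mu\leq\frac12$: satisfiability of a formula with $r$ variables and $s$ leaves, with $m=O(2^{\mu r})$ and $t=O(2^{(1-\mu)r}s^2)$.
\item[(ii)] For $n\geq2$: $\forall\forall\exists$-OV with $|U|=|V|=p$ and $|Z|=q$, with $m=O(p)$ and $t=O(pqs)$.
\end{enumerate}
\end{theorem}

Suppose that $d_B$ could be computed in $O((mt)^{1-\epsilon})$ time. For $n\geq3$, part (i) would decide formula satisfiability in $O(2^{(1-\min\{\epsilon,\mu\})r}s^2)$ time. For a deterministic algorithm, this implies that NEXP has no non-uniform $\mathrm{NC}^1$ circuits~\cite{AHVW}. As $\mu$ varies, the instances have $m\approx t^\alpha$ for any chosen $\alpha\in(0,1]$. For $n=2$, part (ii) would refute the hypothesis of Bringmann and Ray Chaudhury~\cite{BC} that the case $p=q$ has no $O(p^{3-\epsilon}\mathrm{poly}(s))$ time algorithm.

These are reductions, not unconditional lower bounds. We avoid the strong exponential time hypothesis, whose refutation was announced in October 2026 (see the account in~\cite{Chukhin}). That hypothesis concerns CNFs of bounded width, whereas (i) allows any formula. We make no claim that the two problems above are in fact hard.

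\section{Conclusions}

The interleaving distance between interval modules is a widest path value. It can be computed in linear time for two parameters and in near-linear time for any fixed number of parameters. Over a finite field and assuming $\mathrm{P}\neq\mathrm{NP}$, a bound on the pointwise dimension makes $d_I$ tractable exactly when that bound is at most one. The same threshold, applied to the summands, governs $d_B$.

We have not determined the exact complexity of $d_B$ for interval decomposable modules. Our evidence for the bound $mt$ is conditional, and it is weaker for $n=2$ than for $n\geq3$. We also do not know whether the factor $\log^{n-2}t$ can be reduced, or how well $d_I$ can be approximated in pointwise dimension two.

\begin{thebibliography}{99}\small
\bibitem{AHVW} A. Abboud, T. D. Hansen, V. Vassilevska Williams and R. Williams. Simulating branching programs with edit distance and friends. STOC 2016.
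\bibitem{ANSZ} M. Ali, T. Needham, A. Stefanou and L. Zhou. On the Hausdorff stability of barcodes over posets. arXiv:2601.16947.
\bibitem{ABENY} H. Asashiba, M. Buchet, E. G. Escolar, K. Nakashima and M. Yoshiwaki. On interval decomposability of 2D persistence modules. arXiv:1812.05261.
\bibitem{BLP} M. A. Batan, C. Landi and M. Pamuk. A closed formula for the interleaving distance of rectangle persistence modules. arXiv:2411.01430.
\bibitem{Bentley} J. L. Bentley. Multidimensional divide-and-conquer. \emph{Commun. ACM} 23, 1980.
\bibitem{Bjerkevik} H. B. Bjerkevik. On the stability of interval decomposable persistence modules. \emph{Discrete Comput. Geom.} 66, 2021.
\bibitem{BBK} H. B. Bjerkevik, M. B. Botnan and M. Kerber. Computing the interleaving distance is NP-hard. \emph{Found. Comput. Math.} 20, 2020.
\bibitem{BL} M. B. Botnan and M. Lesnick. Algebraic stability of zigzag persistence modules. \emph{Algebr. Geom. Topol.} 18, 2018.
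\bibitem{flow} J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva and A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
\bibitem{BC} K. Bringmann and B. Ray Chaudhury. Polyline simplification has cubic complexity. arXiv:1810.00621.
\bibitem{CCCK} S. Cabello, S.-W. Cheng, O. Cheong and C. Knauer. Geometric matching and bottleneck problems. SoCG 2024.
\bibitem{Camerini} P. M. Camerini. The min-max spanning tree problem and some extensions. \emph{Inform. Process. Lett.} 7, 1978.
\bibitem{Chukhin} N. Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231.
\bibitem{DJK} T. K. Dey, J. Jendrysiak and M. Kerber. Decomposing multiparameter persistence modules. arXiv:2504.08119.
\bibitem{DX} T. K. Dey and C. Xin. Computing bottleneck distance for multi-parameter interval decomposable persistence modules. arXiv:1803.02869.
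\bibitem{EH} H. Edelsbrunner and J. Harer. \emph{Computational Topology: An Introduction}. AMS, 2010.
\bibitem{FJ} G. N. Frederickson and D. B. Johnson. The complexity of selection and ranking in $X+Y$ and matrices with sorted columns. \emph{J. Comput. System Sci.} 24, 1982.
\bibitem{GBT} H. N. Gabow, J. L. Bentley and R. E. Tarjan. Scaling and related techniques for geometry problems. STOC 1984.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{Lesnick} M. Lesnick. The theory of the interleaving distance on multidimensional persistence modules. \emph{Found. Comput. Math.} 15, 2015. See also his thesis, arXiv:1206.1365.
\bibitem{Miller} E. Miller. Data structures for real multiparameter persistence modules. arXiv:1709.08155.
\bibitem{Punnen} A. P. Punnen. A linear time algorithm for the maximum capacity path problem. \emph{European J. Oper. Res.} 53, 1991.
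\end{thebibliography}

\section*{Appendix}
\appendix

\section{Deferred details for Sections~\ref{sec:modules} and~\ref{sec:alg}}\label{app:A}

\noindent\textbf{Half-open supports.}
For finitely presented modules, the condition $b\geq x$ in a corner presentation is strict in each finite coordinate. Replace every $b$ by $b-\vec\epsilon$ and use the closed convention. The result is a quotient of the original module, and the kernel is killed by $\rho_{x\to x+\vec\epsilon}$. So the two modules are $\epsilon$-interleaved. The quotient is thin if the original is. It has an all-ones matrix if the original does, and this is all that the proof of Theorem~\ref{thm:formula} uses. We therefore run the algorithms with a positive infinitesimal $\epsilon$ and drop it from the answer.

\medskip
\noindent\textbf{Infinite coordinates.}
Let $R\geq1$ bound the absolute values of all finite coordinates, and replace $\pm\infty$ by $\pm10R$. For $0\leq\delta\leq4R$, every comparison in Fact~\ref{fact:critical} keeps its truth value. For the original corners, no comparison changes beyond $\delta=2R$, so the true distance is either at most $2R$ or infinite. Hence the computed distance is correct if it is at most $2R$, and otherwise the true distance is infinite.

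\medskip
\noindent\textbf{Proposition~\ref{prop:small} and its proof.}
We use covers by complete bipartite graphs together with maximum flow, as Cabello et al.~\cite{CCCK} do for geometric matching.

\begin{proof}
Repeat corners so that all summands have equally many of each kind, and fix $\delta$. By Theorem~\ref{thm:formula}, whether $d_I(M_i,N_j)\leq\delta$ is determined by $O(1)$ comparisons. Each either involves a single summand or compares a number attached to $M_i$ with a number attached to $N_j$. So the pairs with $d_I\leq\delta$ form a union of $O(1)$ dominance relations in $O(1)$ dimensions.

Continue the recursion of Proposition~\ref{prop:sparse} down to level $0$, where all pairs in a call are related. This covers each relation by complete bipartite graphs with $m\log^{O(1)}m$ vertices in total. The edges between dummies form one more such graph. Route each of these graphs through one auxiliary vertex. A maximum flow computation then decides whether $d_B\leq\delta$ in $m^{1+o(1)}$ time.

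By Theorem~\ref{thm:formula}, $d_B$ is a difference of two input coordinates or half of one. The difference of a given rank can be selected in $O(m\log m)$ time~\cite{FJ}. Binary search on the ranks in these two sets finds $d_B$ with $O(\log m)$ tests.
\end{proof}

\section{Deferred proof for Section~\ref{sec:lower}}\label{app:B}

Call a point of $\Z^n$ \emph{low} if its coordinates sum to $0$ and \emph{high} if they sum to $1$. Let $\mathcal L_n$ be the graph that joins a low point $x$ to a high point $y$ when $x\leq y$. For adjacent $x$ and $y$ we have $w(x,y)=0$. For a nonadjacent low $x$ and high $y$, and for two distinct low points, we have $w\leq-1$.

A \emph{network} is a finite connected induced subgraph $\Gamma$ of $\mathcal L_n$ with two disjoint nonempty sets $S$ and $T$ of low vertices. Let $P$ be a set of low vertices outside $S\cup T$, and let $Q$ be a set of high vertices. We say that $\Gamma$ \emph{conducts} for $(P,Q)$ if some path from $S$ to $T$ avoids all edges between $P$ and $Q$.

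\begin{proposition}\label{prop:network}
Fix $n$. Given a network $\Gamma$ and sets $P_1,\dots,P_p,Q_1,\dots,Q_p$, one can construct in $O(p|\Gamma|)$ time a number $\delta$ and interval decomposable modules $M$ and $N$ with $3p-1$ summands in total, each with $O(|\Gamma|)$ corners. They satisfy $d_B(M,N)\leq\delta$ if and only if $\Gamma$ fails to conduct for some $(P_i,Q_j)$.
\end{proposition}

\begin{proof}
Put $\delta=5|\Gamma|$, and write $[\,\cdot\,]$ for the indicator of a condition. Define $I_P$ by the corners in the first line below, and $J_Q$ by those in the second:
\begin{align*}
a_x&=4x+2[x\in P]\,\one\quad(x\text{ low}), & b_x&=4x+(2\delta+1)\one\quad(x\in S),\\
a'_x&=4x+(\delta+[x\in T])\one\quad(x\text{ low}), & b'_y&=4y+(\delta+3-[y\in Q])\one\quad(y\text{ high}).
\end{align*}
Two vertices of $\Gamma$ differ by at most $|\Gamma|$ in each coordinate. So every $a_x$ is below every upper corner of $I_P$, and $I_P$ is connected. Also $a'_x\leq b'_y$ for adjacent $x$ and $y$, so $J_Q$ is connected. Both are therefore interval modules. The definitions give the following.
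\begin{itemize}
\item $w(a_x,b'_y)>\delta$ exactly when $xy$ is an edge of $\Gamma$ that does not join $P$ to $Q$.
\item $\ell(a_x)>\delta$ exactly when $x\in S$. All corners of $J_Q$ have $\ell\leq\frac32$.
\item $h(a_x)=\delta+[x\in T]-2[x\in P]$, which exceeds $\delta$ exactly when $x\in T$.
\item All other corners have $h\leq\delta$. Indeed, $a_x\leq a'_x$, every $b'_y$ is below every $b_x+\vd$, and $b_x-\vd\leq b'_y$ for a neighbor $y$ of $x$.
\end{itemize}
By Theorem~\ref{thm:formula}, $d_I(I_P,J_Q)>\delta$ if and only if $\Gamma$ conducts for $(P,Q)$. Moreover, $d_I(I_P,0)>\delta$ and $d_I(J_Q,0)\leq\frac32$. Finally $d_I(I_P,I_\emptyset)\leq2$, since $h\leq2$ at every corner of this pair.

Let $M=\bigoplus_iI_{P_i}$, and let $N$ be $\bigoplus_jJ_{Q_j}$ together with $p-1$ copies of $I_\emptyset$. A matching of cost at most $\delta$ must match all $p$ summands of $M$, so it matches some $I_{P_i}$ to some $J_{Q_j}$. Conversely, suppose $d_I(I_{P_i},J_{Q_j})\leq\delta$. Match this pair, match the other summands of $M$ to the copies of $I_\emptyset$, and leave the rest unmatched.
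\end{proof}

\noindent\textbf{Theorem~\ref{thm:barrier} and its proof.}

\begin{proof}
Appending zero coordinates embeds $\mathcal L_2$ and $\mathcal L_3$ as induced subgraphs of any larger $\mathcal L_n$. So we may take $n=3$ in (i) and $n=2$ in (ii). In both parts we choose edges called \emph{switches}. They avoid $S\cup T$, no two share a vertex, and no edge joins two of them. The sets $P$ and $Q$ will contain only ends of switches. A switch is cut exactly when its low end is in $P$ and its high end is in $Q$, and no other edge is ever cut.

(i) Let $F$ be the formula. Split its variables into groups $u$, $v$ and $z$, where $u$ and $v$ have $\lfloor\mu r\rfloor$ variables each. Let $p$ be the number of assignments to $u$, and let $q=2^r/p^2$ be the number of assignments to $z$. Move the negations of $\neg F$ to its leaves. Turn it into a two-terminal circuit, using a switch for each leaf, a series connection for AND, and a parallel connection for OR. If a switch is cut exactly when its literal is false, the circuit conducts exactly when $F$ is false.

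Draw this circuit in the square grid, with the terminals at the two upper corners of a bounding rectangle. A leaf is a horizontal segment with its switch at the midpoint. For a series connection, place the two rectangles side by side. For a parallel connection, stack them and join corresponding terminals along the left and right sides. Each step adds $O(1)$ to the sums of the widths and of the heights, so the drawing has area $O(s^2)$. Connect $q$ copies in series, one for each assignment to $z$. Dilate by $4$, so that the drawing is an induced subgraph of the grid with $O(qs^2)$ vertices.

Replace each grid vertex $(i,j)$ of the drawing by the edge from $(i,j,-i-j)$ to $(i,j,1-i-j)$ in $\mathcal L_3$. The other neighbors of its high end are the low ends over $(i-1,j)$ and $(i,j-1)$. So contracting these edges recovers the drawing, and cutting the edge over a switch breaks its horizontal segment. This gives a network $\Gamma$, with $S$ and $T$ the low ends over the two terminals.

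If the literal of a switch involves $u$ or $z$, put its high end in every $Q_v$, and put its low end in $P_u$ exactly when the literal is false. If it involves $v$, put its low end in every $P_u$, and put its high end in $Q_v$ exactly when the literal is false. Then $\Gamma$ conducts for $(P_u,Q_v)$ if and only if $F(u,v,z)$ is false for every $z$. Proposition~\ref{prop:network} gives an instance with $m=O(p)$ and $t=O(pqs^2)$ in which $d_B\leq\delta$ exactly when $F$ is satisfiable.

(ii) The graph $\mathcal L_2$ is a path. Take consecutive subpaths of length $O(s)$, one for each $z\in Z$. Their ends are low vertices, placed alternately in $S$ and $T$. Put $s$ switches on each subpath. For the $l$-th switch of $z$, put its low end in $P_u$ when $u_lz_l=1$, and put its high end in $Q_v$ when $v_l=1$. The network conducts for $(P_u,Q_v)$ exactly when some subpath has no cut switch, that is, when $\sum_lu_lv_lz_l=0$ for some $z$. By Proposition~\ref{prop:network}, $d_B>\delta$ if and only if the $\forall\forall\exists$-OV instance is positive. Here $m=O(p)$ and $t=O(pqs)$.
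\end{proof}

\end{document}
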